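\documentclass[a4paper,twoside,reqno,11pt,tbtags]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Pr{\mathop{\mathrm{I\!P}}\nolimits}
\newcommand{\Ex}{\mathop{\mathrm{I\!E}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bSigma}{\bs{\Sigma}}
\newcommand{\Rqqsym}{\R_{\rm sym}^{q\times q}}

\begin{document}

\title{A Short Proof of the Limit Theorems for\\
	Incompletely Symmetrized Estimators of Scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}
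\maketitle

\begin{abstract}
D\"umbgen and Nordhausen found the asymptotic distribution of symmetrized
estimators of scatter that are computed from only $nd$ pairwise differences of
$n$ observations. We prove their main theorem, under the same assumptions, with
a product identity and Chebyshev's inequality. No blocks, no iterated limits
and no central limit theorem are needed. The argument does not depend on how
the pairs are arranged. Hence it also yields, in a few lines, their theorem on
averages over random permutations, which was originally proved with a coupling
and the combinatorial central limit theorem.
\end{abstract}

\paragraph{AMS subject classifications:}
62H12, 60F05.

\paragraph{Key words:}
Characteristic function, incomplete $U$-statistic, martingale difference,
scatter functional, symmetrization.

%=======================
\section{Introduction}
\label{sec:introduction}
%=======================

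The scatter of a distribution $P$ on $\R^q$ can be estimated without reference
to a center if one works with differences of observations. Let
$X_1,\ldots,X_n$ be independent with distribution $P$, where $n \ge 3$, and let
$Q$ be the distribution of $X_1 - X_2$. Given a functional of scatter
$\bSigma(\cdot)$, one estimates $\bSigma(Q)$ by plugging in
\[
	\hat{Q}_n \ := \ \binom{n}{2}^{-1} \sum_{1 \le j < k \le n}
		\delta_{X_k - X_j}^{\rm s}
	\quad\text{or}\quad
	\hat{Q}_{n,d} \ := \ (nd)^{-1} \sum_{j=1}^n \sum_{k=j+1}^{j+d}
		\delta_{X_k - X_j}^{\rm s} .
\]
Here $\delta_z^{\rm s}$ puts mass $1/2$ on each of $z$ and $-z$, indices are
read modulo $n$, and $1 \le d \le (n-1)/2$. The first measure is a
$U$-statistic \citep{H48}. The second one is an incomplete $U$-statistic
\citep{B76,BK78}, and \citet{MNTT16} used it to save computing time.

The main theorem of \citet[Theorem~2]{DN22} quantifies the resulting loss of
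precision. If $d \to \infty$, the two estimators differ by $o_p(n^{-1/2})$. If
$d$ is fixed, the limit of
$\sqrt{n} \bigl( \bSigma(\hat{Q}_{n,d}) - \bSigma(Q) \bigr)$ contains an
additional independent Gaussian term, proportional to $d^{-1/2}$. Their
Theorem~3 gives the same limit for an average of $d$ estimators, each computed
from a random ordering of the sample.

After linearization, both theorems require the joint limit of a linear statistic
and of sums of a degenerate kernel over certain pairs. D\"umbgen and Nordhausen
use two different methods for this. For the main theorem they cut the sample
into blocks, compute the covariances of the block sums, apply the multivariate
central limit theorem, bound the omitted terms, and let the block length grow
in a second limit. For the average they condition on the data, couple a random
cycle with a uniform permutation, and verify the hypotheses of the combinatorial
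central limit theorem of \citet{H51} by truncation and Lindeberg type
inequalities.

Alternatively, one could invoke a general limit theorem. There are such results
for $m$-dependent sequences \citep{HR48} and for incomplete or weighted
$U$-statistics, including those with randomly chosen pairs
\citep{BK78,J84,OR93}. More recently, \citet{LT20} applied a martingale central
limit theorem to incomplete $U$-statistics, and \citet{MA25} applied Stein's
method for local dependence \citep{CS04}. Quoting any of these results moves
the main work into the proof of the quoted theorem.

In this note we do the work directly. We sort the terms by their largest index
and obtain martingale differences $D_1,\ldots,D_n$ of size $O(n^{-1/2})$. Then
\[
	1 \ = \ \Ex \prod_{k=1}^n (1 + \ii D_k)
	\ = \ \Ex \exp \Bigl( \ii \sum_{k=1}^n D_k + \frac12 \sum_{k=1}^n D_k^2
		+ O(n^{-1/2}) \Bigr) .
\]
The sum of squares has variance $O(n^{-1})$, so the characteristic function of
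$\sum_k D_k$ can be read off. All that matters is that each observation occurs
in a bounded number of pairs. Therefore the same bound covers the average, if
one conditions on the permutations rather than on the data. This one computation
replaces both methods described above. Beyond it, we use only Chebyshev's
inequality and basic facts on weak convergence, such as L\'evy's continuity
theorem and Slutsky's lemma.

The devices themselves are classical. The product was used by \citet{SZ47} for
lacunary series and by \citet{M74} for martingales. Sorting by the largest index
is customary for degenerate $U$-statistics, see \citet{Ha84} and \citet{dJ87}.
The linearization, combined with the decomposition of \citet{H48}, follows
\citet{DN22}. Our observation is that the product argument needs neither
truncation nor stopping in this problem and settles both theorems at once. The
reason is that the influence function is bounded in both theorems. The auxiliary
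Propositions~4 and~5 of \citet{DN22} admit square-integrable kernels; that
generality is not needed, and we do not reprove it.

Section~\ref{sec:scatter.functionals} describes the assumptions, and
Section~\ref{sec:asymptotics} contains the two theorems. They are proved in
Section~\ref{sec:proofs}. A detail concerning the domain of Tyler's functional
is checked in Appendix~\ref{sec:auxiliary}.

%======================================
\section{Functionals of Scatter}
\label{sec:scatter.functionals}
%======================================

We work in the setting of \citet[Section~2]{DN22}. The space $\Rqqsym$ of
symmetric matrices carries the inner product
$\langle A,B\rangle := \mathrm{tr}(AB)$ and the corresponding norm $\|\cdot\|$.
A functional of scatter assigns a positive definite matrix in $\Rqqsym$ to each
distribution in its domain. Two kinds of functionals are admitted.

\paragraph{Differentiable functionals.}
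Here the domain $\QQ$ is open under weak convergence. For each $Q \in \QQ$
there is an influence function $J = J_Q : \R^q \to \Rqqsym$ which is measurable,
even and bounded and satisfies $\int J \, dQ = 0$ as well as
\begin{equation}
\label{eq:diff}
	\bSigma(\check{Q}) - \bSigma(Q) - \int J \, d\check{Q}
	\ = \ o \Bigl( \Bigl\| \int J \, d\check{Q} \Bigr\| \Bigr)
\end{equation}
when $\check{Q}$ tends weakly to $Q$ within the domain. D\"umbgen and Nordhausen
also assume linear equivariance, which plays no role below.

\paragraph{Tyler's functional.}
The domain $\QQ_0$ of the functional of \citet{T87} consists of the
distributions $Q$ with $Q(\{0\}) = 0$ and
\begin{equation}
\label{eq:subspaces}
	Q(\W) \ < \ \dim(\W)/q
	\quad\text{for all linear subspaces $\W$ with} \ 1 \le \dim(\W) < q .
\end{equation}
Its value is the positive definite matrix $\Sigma$ with determinant one that
minimizes $\int \log (y^\top \Sigma^{-1} y / y^\top y) \, Q(dy)$. For each
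$Q \in \QQ_0$ there is a function $J$ with $J(0) = 0$ and all the properties
just listed, where $\check{Q} \in \QQ_0$ in \eqref{eq:diff}; see
\citet[Section~6]{DPS15}. As in \citet{DN22}, this deterministic fact is part of
the setting.

\medskip
Both cases enter the proofs only through the following statement. For every
$\epsilon > 0$ there is a weak neighborhood $\UU_\epsilon$ of $Q$ such that
$\bSigma(\check{Q})$ is defined and
\begin{equation}
\label{eq:diff.eps}
	\Bigl\| \bSigma(\check{Q}) - \bSigma(Q) - \int J \, d\check{Q} \Bigr\|
	\ \le \ \epsilon \, \Bigl\| \int J \, d\check{Q} \Bigr\|
\end{equation}
for all $\check{Q} \in \UU_\epsilon$. For Tyler's functional one has to add the
proviso $\check{Q}(\{0\}) = 0$, see Appendix~\ref{sec:auxiliary}. If an
empirical distribution falls outside the domain, we give the estimator an
arbitrary fixed value.

%================================================
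\section{Asymptotic Expansions and Distributions}
\label{sec:asymptotics}
%================================================

From now on, $\bSigma(\cdot)$ is a functional of either kind, and the
distribution $Q$ of $X_1 - X_2$ lies in its domain. Limits refer to
$n \to \infty$, and $\to_{\LL}$ is convergence in distribution. With $J = J_Q$
put
\[
	H_1(x) \ := \ \Ex J(x - X_1) , \qquad
	H_2(x,y) \ := \ J(x-y) - H_1(x) - H_1(y)
\]
and
\[
	\bs{L}_n \ := \ n^{-1} \sum_{k=1}^n H_1(X_k) , \qquad
	\bs{M}_{n,d} \ := \ (nd)^{-1} \sum_{j=1}^n \sum_{k=j+1}^{j+d} H_2(X_j,X_k) .
\]
For $A \in \Rqqsym$ let
\[
	v_1(A) \ := \ \Ex \bigl( \langle A, H_1(X_1)\rangle^2 \bigr) , \qquad
	v_2(A) \ := \ \Ex \bigl( \langle A, H_2(X_1,X_2)\rangle^2 \bigr) .
\]
The limits involve independent, centered Gaussian matrices $\bs{G}_1, \bs{G}_2$
in $\Rqqsym$, possibly degenerate, with
$\Var \langle A,\bs{G}_s\rangle = v_s(A)$ for $s = 1,2$ and all $A$.

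\begin{Theorem}[D\"umbgen and Nordhausen]
\label{thm:main}
\textbf{(a)} \ Let $\check{Q}_n$ be either $\hat{Q}_n$ or $\hat{Q}_{n,d(n)}$,
where $d(n) \le (n-1)/2$ and $d(n) \to \infty$. Then
\[
	\bSigma(\check{Q}_n) \ = \ \bSigma(Q) + 2 \bs{L}_n + o_p(n^{-1/2})
	\quad\text{and}\quad
	\sqrt{n} \bigl( \bSigma(\check{Q}_n) - \bSigma(Q) \bigr)
	\ \to_{\LL} \ 2 \bs{G}_1 .
\]
\textbf{(b)} \ If $d \ge 1$ does not depend on $n$, then
\begin{align}
\label{eq:main.1}
	\bSigma(\hat{Q}_{n,d}) \
	&= \ \bSigma(\hat{Q}_n) + \bs{M}_{n,d} + o_p(n^{-1/2}) , \\
\label{eq:main.2}
	\bigl( \sqrt{n} \, \bs{L}_n, \sqrt{nd} \, \bs{M}_{n,d} \bigr) \
	&\to_{\LL} \ (\bs{G}_1, \bs{G}_2) , \\
\label{eq:main.3}
	\sqrt{n} \bigl( \bSigma(\hat{Q}_{n,d}) - \bSigma(Q) \bigr) \
	&\to_{\LL} \ 2 \bs{G}_1 + d^{-1/2} \bs{G}_2 .
\end{align}
\end{Theorem}

For the second theorem, draw $d$ uniformly distributed permutations
$\Pi_1,\ldots,\Pi_d$ of $\{1,\ldots,n\}$, independently of each other and of the
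data. We write $\hat{Q}_{n,1}^{(\ell)}$ and $\bs{M}_{n,1}^{(\ell)}$ for
$\hat{Q}_{n,1}$ and $\bs{M}_{n,1}$ computed from the reordered sample
$(X_{\Pi_\ell(k)})_{k=1}^n$.

\begin{Theorem}[D\"umbgen and Nordhausen]
\label{thm:average}
Let $d \ge 1$ be fixed, and let $\bs{G}_2^{(1)},\ldots,\bs{G}_2^{(d)}$ be copies
of $\bs{G}_2$ which together with $\bs{G}_1$ are independent. Then
\begin{align}
\label{eq:average.1}
	\bSigma(\hat{Q}_{n,1}^{(\ell)}) - \bSigma(Q) \
	&= \ 2 \bs{L}_n + \bs{M}_{n,1}^{(\ell)} + o_p(n^{-1/2}) ,
		\quad 1 \le \ell \le d , \\
\label{eq:average.2}
	\sqrt{n} \bigl( \bs{L}_n, \bs{M}_{n,1}^{(1)}, \ldots,
		\bs{M}_{n,1}^{(d)} \bigr) \
	&\to_{\LL} \ \bigl( \bs{G}_1, \bs{G}_2^{(1)}, \ldots,
		\bs{G}_2^{(d)} \bigr) , \\
\label{eq:average.3}
	\sqrt{n} \Bigl( d^{-1} \sum_{\ell=1}^d \bSigma(\hat{Q}_{n,1}^{(\ell)})
		- \bSigma(Q) \Bigr) \
	&\to_{\LL} \ 2 \bs{G}_1 + d^{-1/2} \bs{G}_2 .
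\end{align}
\end{Theorem}

\citet{DN22} leave open whether the limit in \eqref{eq:average.3} becomes
$2\bs{G}_1$ when $d = d(n) \to \infty$. As a by-product we find that it does if
$d(n) = o(n)$, see Remark~\ref{rem:growing}.

%=================
\section{Proofs}
\label{sec:proofs}
%=================

\paragraph{Two elementary facts.}
Let $Y_1,\ldots,Y_N$ be random variables with values in $[-a,a]$. Suppose that
for each $j$ there are at most $K$ indices $k$, counting $k = j$, for which
$Y_j$ and $Y_k$ are dependent. Adding up the covariances gives
\begin{equation}
\label{eq:variance}
	\Var(Y_1 + \cdots + Y_N) \ \le \ N K a^2 .
\end{equation}

Next, $H_2$ is symmetric in its arguments because $J$ is even, and
$\int J \, dQ = 0$ implies that
\begin{equation}
\label{eq:centered}
	\Ex H_1(X_1) \ = \ 0
	\quad\text{and}\quad
	\Ex H_2(x,X_1) \ = \ 0 \quad\text{for all} \ x \in \R^q .
\end{equation}
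Hence any two of the centered matrices $H_1(X_k)$, $1 \le k \le n$, and
$H_2(X_j,X_k)$, $j < k$, are uncorrelated. Indeed, some observation enters only
one of the two, and we may integrate with respect to it first.

\paragraph{Designs.}
A design is a nonempty set $\EE$ of two-element subsets (pairs) of
$\{1,\ldots,n\}$. It is balanced if all indices lie in the same number of pairs,
which is then $2 \#\EE/n$. Let $\hat{Q}_\EE$ and $\bs{M}_\EE$ be the averages of
$\delta_{X_k - X_j}^{\rm s}$ and $H_2(X_j,X_k)$, respectively, over
$\{j,k\} \in \EE$.

\begin{Proposition}
\label{prop:expansion}
For any sequence of balanced designs $\EE = \EE(n)$,
\[
	\bSigma(\hat{Q}_\EE) \ = \ \bSigma(Q) + 2 \bs{L}_n + \bs{M}_\EE
		+ o_p(n^{-1/2}) .
\]
\end{Proposition}

\begin{proof}[\bf Proof of Proposition~\ref{prop:expansion}]
Let $f : \R^q \to \R$ be bounded and measurable. Since $Q$ is symmetric,
$\int f \, d\hat{Q}_\EE$ has mean $\int f \, dQ$. Each pair in $\EE$ intersects
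at most $4\#\EE/n$ pairs in $\EE$, so \eqref{eq:variance} yields
\begin{equation}
\label{eq:consistency}
	\Ex \Bigl[ \Bigl( \int f \, d\hat{Q}_\EE - \int f \, dQ \Bigr)^2 \Bigr]
	\ \le \ 4 \|f\|_\infty^2 / n .
\end{equation}
The neighborhood $\UU_\epsilon$ contains one that is defined by finitely many
bounded continuous functions $f$. Thus
$\Pr(\hat{Q}_\EE \notin \UU_\epsilon) = O(n^{-1})$ by Chebyshev's inequality. In
Tyler's case we also have $\hat{Q}_\EE(\{0\}) = 0$ almost surely, because
$Q(\{0\}) = 0$. So for each $\epsilon > 0$, inequality \eqref{eq:diff.eps} holds
for $\check{Q} = \hat{Q}_\EE$ with probability tending to one. Applied to the
entries of $J$, \eqref{eq:consistency} shows that
$\int J \, d\hat{Q}_\EE = O_p(n^{-1/2})$, and therefore
\[
	\bSigma(\hat{Q}_\EE) \ = \ \bSigma(Q) + \int J \, d\hat{Q}_\EE
		+ o_p(n^{-1/2}) .
\]
Finally, averaging $J(X_j - X_k) = H_1(X_j) + H_1(X_k) + H_2(X_j,X_k)$ over a
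balanced design gives $\int J \, d\hat{Q}_\EE = 2 \bs{L}_n + \bs{M}_\EE$.
\end{proof}

All Gaussian limits will come from the next inequality.

\begin{Proposition}
\label{prop:product}
Let $\EE$ be a design in which each index lies in at most $m$ pairs. Let $A$ and
$B_{jk} = B_{kj}$, $\{j,k\} \in \EE$, be matrices in $\Rqqsym$ of norm at most
$c$, and put
\begin{align*}
	S \ &:= \ n^{-1/2} \Bigl( \sum_{k=1}^n \langle A, H_1(X_k)\rangle
		+ \sum_{\{j,k\} \in \EE} \langle B_{jk}, H_2(X_j,X_k)\rangle \Bigr) , \\
	\sigma^2 \ &:= \ \Ex(S^2)
		\ = \ v_1(A) + n^{-1} \sum_{\{j,k\} \in \EE} v_2(B_{jk}) .
\end{align*}
Then $\bigl| \Ex e^{\ii S} - e^{-\sigma^2/2} \bigr| \le C n^{-1/2}$, where $C$
depends only on $m$, $c$ and $\sup_y \|J(y)\|$.
\end{Proposition}

\begin{proof}[\bf Proof of Proposition~\ref{prop:product}]
Write $S = D_1 + \cdots + D_n$ with
\[
	D_k \ := \ n^{-1/2} \Bigl( \langle A, H_1(X_k)\rangle
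		+ \sum_{j < k \,:\, \{j,k\} \in \EE}
			\langle B_{jk}, H_2(X_j,X_k)\rangle \Bigr) .
\]
Then $|D_k| \le b n^{-1/2}$ with $b := 3(m+1) c \sup_y \|J(y)\|$. Moreover,
$D_k$ is a function of $X_1,\ldots,X_k$, and
$\Ex(D_k \,|\, X_1,\ldots,X_{k-1}) = 0$ by \eqref{eq:centered}. Integrating with
respect to $X_n, X_{n-1}, \ldots, X_1$ in turn, we get
\begin{equation}
\label{eq:product}
	\Ex \prod_{k=1}^n (1 + \ii D_k) \ = \ 1 .
\end{equation}

The variable $V := \sum_{k=1}^n D_k^2$ takes values in $[0,b^2]$ and has mean
$\sigma^2$, as the $D_k$ are uncorrelated. Each $D_k$ involves at most $m+1$
observations, and each observation enters at most $m+1$ of the $D_k$. Hence
$\Var(V) \le (m+1)^2 b^4/n$ by \eqref{eq:variance}.

For real $x$, the function $r(x) := \log(1 + \ii x) - \ii x - x^2/2$ satisfies
$r(0) = 0$ and $|r'(x)| = x^2/|1 + \ii x|$, so $|r(x)| \le |x|^3$. The product
in \eqref{eq:product} equals $\exp(\ii S + \sigma^2/2 + R)$ with
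$R := (V - \sigma^2)/2 + \sum_{k=1}^n r(D_k)$, and the preceding bounds give
\[
	|R| \ \le \ b^2 + b^3 , \qquad
	\Ex |R| \ \le \ \bigl( (m+1) b^2 + b^3 \bigr) n^{-1/2} .
\]
Now \eqref{eq:product} says that $e^{-\sigma^2/2} = \Ex e^{\ii S + R}$, whence
\[
	\bigl| \Ex e^{\ii S} - e^{-\sigma^2/2} \bigr|
	\ \le \ \Ex |1 - e^R|
	\ \le \ e^{b^2 + b^3} \Ex |R|
	\ \le \ C n^{-1/2} .
	\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The measures $\hat{Q}_n$ and $\hat{Q}_{n,d}$ belong to balanced designs with
$\binom{n}{2}$ and $nd$ pairs, respectively; the latter $nd$ pairs are distinct
because $2d < n$. The summands of $\bs{M}_\EE$ are centered and uncorrelated, so
\[
	\Ex \bigl( \|\bs{M}_\EE\|^2 \bigr)
	\ = \ \Ex \bigl( \|H_2(X_1,X_2)\|^2 \bigr) / \#\EE ,
\]
and $\bs{M}_\EE = o_p(n^{-1/2})$ whenever $\#\EE/n \to \infty$. Thus
Proposition~\ref{prop:expansion} gives the expansion in part~(a). Subtracting the
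expansion of $\bSigma(\hat{Q}_n)$ from that of $\bSigma(\hat{Q}_{n,d})$ gives
\eqref{eq:main.1}.

Now fix $d$ and $A, B \in \Rqqsym$. Apply Proposition~\ref{prop:product} to the
design of $\hat{Q}_{n,d}$, with $m = 2d$ and $B_{jk} := d^{-1/2} B$. Then
\[
	S \ = \ \langle A, \sqrt{n} \, \bs{L}_n\rangle
		+ \langle B, \sqrt{nd} \, \bs{M}_{n,d}\rangle
	\quad\text{and}\quad
	\sigma^2 \ = \ v_1(A) + v_2(B) ,
\]
so \eqref{eq:main.2} follows from L\'evy's continuity theorem. In particular,
$\sqrt{n} \, \bs{L}_n \to_{\LL} \bs{G}_1$. By Slutsky's lemma, the expansions
now yield the limit in part~(a) and \eqref{eq:main.3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:average}]
Reordering the sample changes neither its distribution nor $\bs{L}_n$, so
\eqref{eq:average.1} follows from Proposition~\ref{prop:expansion}.

Let $\EE_\ell$ consist of the $n$ pairs $\{\Pi_\ell(k),\Pi_\ell(k+1)\}$, with
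$k+1$ read modulo $n$. By symmetry, any given pair lies in $\EE_\ell$ with
probability $2/(n-1)$. Hence
\begin{equation}
\label{eq:overlap}
	\Ex \#(\EE_\ell \cap \EE_{\ell'}) \ = \ 2n/(n-1) \ \le \ 3
	\quad\text{for} \ \ell \ne \ell' .
\end{equation}
Fix $A, B_1,\ldots,B_d \in \Rqqsym$. Conditionally on the permutations, apply
Proposition~\ref{prop:product} to $\EE := \bigcup_{\ell} \EE_\ell$, with
$m = 2d$ and $B_{jk} := \sum_{\ell \,:\, \{j,k\} \in \EE_\ell} B_\ell$. The
constant $C$ does not depend on the permutations, and
\begin{align*}
	S \ &= \ \langle A, \sqrt{n} \, \bs{L}_n\rangle
		+ \sum_{\ell=1}^d
			\langle B_\ell, \sqrt{n} \, \bs{M}_{n,1}^{(\ell)}\rangle , \\
	\sigma^2 \ &= \ \tau^2 + n^{-1} \sum_{\ell \ne \ell'}
		\gamma_{\ell\ell'} \, \#(\EE_\ell \cap \EE_{\ell'}) ,
	\qquad \tau^2 \ := \ v_1(A) + \sum_{\ell=1}^d v_2(B_\ell) ,
\end{align*}
where $\gamma_{\ell\ell'}$ is the covariance of
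$\langle B_\ell, H_2(X_1,X_2)\rangle$ and
$\langle B_{\ell'}, H_2(X_1,X_2)\rangle$. Averaging over the permutations and
using \eqref{eq:overlap}, we obtain
\[
	\bigl| \Ex e^{\ii S} - e^{-\tau^2/2} \bigr|
	\ \le \ C n^{-1/2} + \Ex |\sigma^2 - \tau^2| \ \to \ 0 .
\]
This proves \eqref{eq:average.2}. Since $d^{-1} \sum_\ell \bs{G}_2^{(\ell)}$ is
distributed as $d^{-1/2} \bs{G}_2$, assertion \eqref{eq:average.3} follows from
\eqref{eq:average.1} and \eqref{eq:average.2}.
\end{proof}

\begin{Remark}
\label{rem:growing}
Suppose that $d = d(n) \to \infty$ and $d = o(n)$. The proof of
Proposition~\ref{prop:expansion} shows that for each $\epsilon > 0$, inequality
\eqref{eq:diff.eps} holds for all $d$ measures $\hat{Q}_{n,1}^{(\ell)}$
simultaneously with probability $1 - O(d/n)$. By \eqref{eq:consistency}, the mean
of $d^{-1} \sum_\ell \bigl\| \int J \, d\hat{Q}_{n,1}^{(\ell)} \bigr\|$ is
$O(n^{-1/2})$. So the average of the $d$ remainders in \eqref{eq:average.1} is
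still $o_p(n^{-1/2})$. Furthermore, \eqref{eq:overlap} implies that
\[
	n \Ex \Bigl( \Bigl\| d^{-1} \sum_{\ell=1}^d \bs{M}_{n,1}^{(\ell)}
		\Bigr\|^2 \Bigr)
	\ \le \ \Bigl( \frac{1}{d} + \frac{3}{n} \Bigr)
		\Ex \bigl( \|H_2(X_1,X_2)\|^2 \bigr) \ \to \ 0 .
\]
With Theorem~\ref{thm:main}~(a) we conclude that
$d^{-1} \sum_{\ell} \bSigma(\hat{Q}_{n,1}^{(\ell)})
= \bSigma(\hat{Q}_n) + o_p(n^{-1/2})$.
\end{Remark}

%==========================
\appendix
\section{An auxiliary result}
\label{sec:auxiliary}
%==========================

To pass from \eqref{eq:diff} to \eqref{eq:diff.eps} for Tyler's functional, one
needs the standard fact that the constraints \eqref{eq:subspaces} hold throughout
a weak neighborhood of $Q \in \QQ_0$. Suppose they do not. Then there are an
integer $1 \le p < q$, distributions $Q_t$ converging weakly to $Q$, and
$p$-dimensional subspaces $\W_t$ with $Q_t(\W_t) \ge p/q$. Along a subsequence,
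the orthogonal projections $T_t$ with kernel $\W_t$ converge to an orthogonal
projection $T$ whose kernel $\W$ has dimension $p$. If $Y_t \sim Q_t$ and
$Y \sim Q$, then $T_t Y_t \to_{\LL} TY$, and the portmanteau theorem gives
\[
	Q(\W) \ = \ \Pr(TY = 0) \ \ge \ \limsup_{t \to \infty} \Pr(T_t Y_t = 0)
	\ \ge \ p/q .
\]
This contradicts \eqref{eq:subspaces}.

%===========
% References
%===========

\end{document}
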